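\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\pp{{\mathfrak p}}
\newcommand\ol{\overline}
\newcommand\minus{\smallsetminus}
\newcommand\ideal[1]{\langle #1\rangle}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\ev{ev}

\begin{document}

\title{Undecidability of binomial irreducible decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahle, Miller, and O'Neill [2016] found a binomial ideal with no
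decomposition into binomial irreducible ideals, and asked which
binomial ideals have one.  We prove that no algorithm answers this
question, over any field, even for ideals with a single embedded prime
that are generated by monomials and differences of monomials in a
fixed number of variables.  Over the algebraic closure of a prime
field the question is equivalent to the halting problem, and it
becomes decidable when there are no embedded primes.  We also show
that binomial ideals in two variables can require irreducible
components whose generators have arbitrarily many terms.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

An irreducible decomposition writes an ideal as a finite intersection
of ideals none of which is the intersection of two larger ones.  For a
monomial ideal the components can be chosen monomial.  For a binomial
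ideal over an algebraically closed field, Eisenbud and Sturmfels
proved that primary components can be chosen binomial
\cite[Theorem~7.1]{ES96}, and they asked whether irreducible ones can
be too \cite[Problem~7.5]{ES96}.  Kahle, Miller, and O'Neill showed
that $\ideal{x^2y - xy^2, x^3, y^3}$ is a counterexample
\cite[Theorem~6.4]{KMO16}.  Using mesoprimary decomposition
\cite{KM14}, they also built an irreducible decomposition of every
binomial ideal from components that need not be binomial.  They left
open the general problem behind their example.

\begin{question}[{\cite[Question~6.7]{KMO16}}]\label{q:main}
For which binomial ideals is there an irreducible decomposition with
all components binomial?
\end{question}

We show that Question~\ref{q:main} has no algorithmic answer.  Our
main result (Theorem~\ref{t:main}) attaches to each recursively
enumerable set $D$ of positive integers a finite set $G$ of monomials
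and differences of monomials in variables $\theta,z_1,\dots,z_\ell$
such that, over every field,
$$
  \ideal{G,\ z_1z_2 - \theta^s z_3}
  \text{ has a binomial irreducible decomposition}
  \iff s \in D.
$$
Each of these ideals has exactly one embedded prime.  It follows that
the degrees needed to generate binomial irreducible components have no
computable bound (Corollary~\ref{c:degree}).  Over the algebraic
closure of a prime field the result is optimal in two respects.  The
problem is exactly as hard as the halting problem
(Corollary~\ref{c:undecidable}), and it is decidable for ideals
without embedded primes (Theorem~\ref{t:decidable}).  A separate,
short argument extends the example of \cite{KMO16} in another
direction: no fixed number of terms per generator suffices for the
irreducible components of binomial ideals in two variables
(Theorem~\ref{t:short}).

The main proof encodes a Diophantine system in a \emph{bowtie ideal}
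(Definition~\ref{d:bowtie}), which has a binomial irreducible
decomposition as soon as one binomial irreducible ideal containing it
omits a certain socle element (Corollary~\ref{c:onecomponent}).
Modulo a binomial ideal, nonzero monomials are linearly independent
unless two of them are proportional.  We use this to prescribe how the
variables act on monomials one step away from the socle, however large
their degree (Lemma~\ref{l:shallow}).  The prescription forces
equations $\mu = \lambda^n$ between coefficients, in which the unknown
integer $n$ measures the size of the component
(Theorem~\ref{t:sound}).  Since $(\theta^m)^n = \theta^{mn}$, these
equations multiply integers.  Conversely, each integer solution
produces a component (Theorem~\ref{t:complete}).

We know of no earlier answer to Question~\ref{q:main}.  The nearest
undecidability theorem is due to Boege, Hofer, and Kahle \cite{BHK26},
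who reduce Hilbert's tenth problem to deciding whether an ideal
contains a trinomial.  Their ideals are zero-dimensional and contain
no binomials, and we do not use their construction.  Testing
irreducibility of an ideal on socles is the method of
\cite[Section~6]{KMO16}.  We also use Macaulay's inverse systems,
Nagata's idealization of a module, and an identity of Julia Robinson
\cite{Rob49}.

\subsubsection*{Note on prerequisites}
Mesoprimary decomposition is not needed.  The one input from logic is
the Davis--Putnam--Robinson--Matiyasevich theorem, which is stated in
Section~\ref{s:prelim} along with the basic facts on binomial and
irreducible ideals.

\section{Preliminaries}\label{s:prelim}

Let $R$ be a polynomial ring in finitely many variables over a
field~$K$, and let $\mm$ be the ideal generated by the variables.  A
\emph{monomial} in a quotient of $R$ is the image of a monomial.

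\begin{defn}
Fix a subgroup $\Lambda \subseteq K^*$.  An ideal of $R$ is
\emph{$\Lambda$-binomial} if it is generated by monomials and
polynomials $X - \lambda Y$ with $X,Y$ monomials and
$\lambda \in \Lambda$.  It is \emph{binomial} if it is $K^*$-binomial,
and \emph{unital} if it is $\{1\}$-binomial.  A
\emph{$\Lambda$-binomial irreducible decomposition} is an expression
as a finite intersection of irreducible $\Lambda$-binomial ideals.
\end{defn}

\begin{lemma}\label{l:binomial}
Let $J \subseteq R$ be an ideal.
\begin{enumerate}
\item $J$ is $\Lambda$-binomial if and only if $R/J$ has a basis of
monomials such that every monomial is zero or a $\Lambda$-multiple of
a basis element.
\item If $J$ is binomial, then nonzero, pairwise nonproportional
monomials in $R/J$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to scalars, Buchberger's algorithm preserves the class of monomials
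and binomials $X - \lambda Y$ with $\lambda \in \Lambda$, as in
\cite[Proposition~1.1]{ES96}.  So if $J$ is $\Lambda$-binomial, the
standard monomials form a basis as in~(1).  Conversely, given such a
basis, $J$ is spanned by the relations expressing each monomial in it.
Part~(2) follows from~(1).
\end{proof}

For a linear functional $F$ on $R$, or on a quotient of~$R$, set
$$
  J_F = \{f \in R \mid F(fR) = 0\}.
$$

\begin{lemma}\label{l:irreducible}
An ideal $J$ is irreducible if and only if it is primary to a
prime~$\pp$ and the socle of $R_\pp/J_\pp$ has dimension~$1$ over the
residue field.  In particular, if $F \neq 0$ vanishes on a power
of~$\mm$, then $J_F$ is irreducible and $\mm$-primary.
\end{lemma}
\begin{proof}
The first claim is standard; see \cite[Proposition~3.1.7]{Vas98}.  For
the second, $F$ is injective on the socle of $R/J_F$.
\end{proof}

The next lemma trades variables for coefficients.

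\begin{lemma}\label{l:transfer}
Let $\kk$ be a field and $K = \kk(y_1,\dots,y_d)$.  Fix a subgroup
$\Lambda_0 \subseteq \kk^*$, and let $\Lambda \subseteq K^*$ be
generated by $\Lambda_0$ and $y_1,\dots,y_d$.  Suppose that
$I \subseteq \kk[y,x]$ is the contraction of its extension $IK[x]$.
Then $I$ has a $\Lambda_0$-binomial irreducible decomposition if and
only if $IK[x]$ has a $\Lambda$-binomial one.
\end{lemma}
\begin{proof}
Extension and contraction commute with finite intersections.  They
match the primary ideals of $K[x]$ with those primary ideals of
$\kk[y,x]$ that meet $\kk[y]$ in zero, and this preserves
irreducibility by Lemma~\ref{l:irreducible}.  All other primary ideals
extend to the unit ideal.  The extension of a $\Lambda_0$-binomial
ideal is $\Lambda$-binomial.  Conversely, let $J \subseteq K[x]$ be
$\Lambda$-binomial, with a basis as in Lemma~\ref{l:binomial}.  Every
monomial of $\kk[y,x]$ maps to zero or to a $\Lambda_0$-multiple of
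some $y^v b$, with $v \in \ZZ^d$ and $b$ in the basis.  The elements
$y^vb$ are linearly independent over~$\kk$, so the contraction of $J$
is $\Lambda_0$-binomial by Lemma~\ref{l:binomial}.
\end{proof}

\begin{thm}[{\cite{Mat70}; see \cite{Dav73}}]\label{t:mrdp}
For every recursively enumerable set $D$ of positive integers there is
a polynomial $P \in \ZZ[u_1,\dots,u_k]$ such that $s \in D$ if and
only if $P$ has a zero in positive integers with $u_1 = s$.
\end{thm}

\begin{defn}\label{d:system}
Fix unknowns $u_1,\dots,u_m$ with $m \geq 1$, and set $u_0 = 0$.  A
\emph{term} is an expression $u_\alpha + \epsilon$ with
$0 \leq \alpha \leq m$ and an integer $\epsilon \geq 0$.  A
\emph{product system} is a finite list of equations
$\tau\cdot\tau' = \tau''$ between terms, in which no first
factor~$\tau$ is constant and each of $u_1,\dots,u_m$ is the first
factor of some equation.  \emph{Solutions} are taken in positive
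integers.
\end{defn}

\begin{lemma}\label{l:system}
For every recursively enumerable set $D$ of positive integers there is
a product system that remains solvable after adding the equation
$u_1 \cdot 1 = s$ if and only if $s \in D$.
\end{lemma}
\begin{proof}
Write the polynomial from Theorem~\ref{t:mrdp} as $P_1 - P_2$, where
$P_1$ and $P_2$ are nonzero with nonnegative coefficients.  Evaluate
both from $1$ and the unknowns by additions and multiplications,
naming each intermediate value by a new unknown.  All these values are
positive, and $P = 0$ turns into equations of the forms
$u \cdot 1 = 1$, $u \cdot 1 = v$, $u \cdot v = z$, and $u + v = z$.
Following \cite{Rob49}, for $z > 0$ the last is equivalent to
$(uz+1)(vz+1) = z^2(uv+1)+1$.  With five more unknowns this reads
\begin{gather*}
  u\cdot z = p_1,\quad v\cdot z = p_2,\quad u\cdot v = p_3,\quad
  z\cdot z = p_4,\\
  p_4\cdot(p_3+1) = p_5,\quad (p_1+1)\cdot(p_2+1) = p_5+1.
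\end{gather*}
Finally, add $u \cdot 1 = u$ for every unknown~$u$.
\end{proof}

\section{Bowtie ideals}\label{s:bowtie}

In Sections~\ref{s:bowtie}--\ref{s:complete}, fix a product system, a
field~$K$, and an element $\theta \in K^*$ of infinite order.  Write
$\theta^\ZZ$ for the group it generates.  We first record the system
in a graph and a matrix.

\begin{defn}\label{d:graph}
The \emph{bowtie} of an equation $\tau\cdot\tau' = \tau''$ consists of
two triangles $oab$ and $oa'b'$ that share only the \emph{center}~$o$.
The first triangle has \emph{input}~$1$ and \emph{output}~$\tau$.  The
second has input~$\tau'$ and output~$\tau''$.  Let $(V,E)$ be the
disjoint union of the bowties of all equations.  With two further
symbols $\flat$ and~$\sharp$, set
$\Omega = V \cup E \cup \{\flat,\sharp\}$.  The \emph{facets} are the
following subsets of~$\Omega$:
$$
  \sigma_e = \{e,i,j\} \ \ (e = ij \in E),\qquad
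  \sigma_i = \{i,\flat\} \ \ (i \in V),\qquad
  \sigma_\sharp = \{\sharp\}.
$$
\end{defn}

From now on, statements about a triangle $oab$ apply to both triangles
of every bowtie.  Let $R$ be the polynomial ring over $K$ in the
variables
$$
  x_p,\ r_p \ \ (p \in \Omega),\qquad t_p \ \ (p \in V \cup E),\qquad
  w_0,\dots,w_m,\qquad w_{ij} \ \ (i,j \in V).
$$
The last two groups are the \emph{$w$-variables}.  The letters $X$
and~$Y$ denote monomials in the~$x_p$, and $\supp X \subseteq \Omega$
indexes the variables dividing~$X$.  For a term
$\tau = u_\alpha + \epsilon$, write $[\tau] = \theta^\epsilon w_\alpha$.

\begin{defn}\label{d:matrix}
The $\Omega \times \Omega$ matrix $H$ has the following entries, and
all others are zero.
\begin{itemize}
\item For an edge $e$ and $q \in \sigma_e$, set $H_{eq} = w_0$, except
that $H_{ab,b} = [\text{input of } oab]$.
\item For a vertex $i$ and an edge $e$ at~$i$, set $H_{ie} = w_0$,
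except that $H_{o,ob} = [\text{output of } oab]$.
\item For all vertices $i,j$, set $H_{ij} = w_{ij}$.
\item Set $H_{\flat\flat} = H_{\flat\sharp} = H_{\sharp\sharp} = w_0$.
\end{itemize}
\end{defn}

\begin{remark}\label{r:matrix}
Each row of $H$ indexed by a vertex has the entry $w_0$ in at least
two columns indexed by edges; for a center these are $oa$ and~$oa'$.
Each $w$-variable other than $w_0$ occurs at most once in every
column.
\end{remark}

\begin{defn}\label{d:bowtie}
The \emph{bowtie ideal} $I \subset R$ of the system is generated by
\begin{enumerate}[label=(B\arabic*)]
\item\label{b:face} the monomials $X$ whose support lies in no facet;
\item\label{b:square} all products of two of the variables $t$, $r$,
$w$, squares included, and all products of a $w$-variable with
an~$x_q$;
\item\label{b:edge} for each edge $e$, the binomial
$t_ex_\flat - w_0$ and the monomials $t_ex_q$ with
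$q \notin \sigma_e \cup \{\flat\}$;
\item\label{b:vertex} for each vertex $i$, the binomials
$t_ix_q - t_ex_q$ with $e$ an edge at~$i$ and
$q \in \sigma_e \minus \{i\}$, and the monomials $t_ix_q$ for all
remaining $q \notin \sigma_i$;
\item\label{b:read} the elements $r_px_q - H_{pq}$ for all
$p,q \in \Omega$.
\end{enumerate}
\end{defn}

Let $S$ be the quotient of $K[x_p : p \in \Omega]$ by the monomials
in~\ref{b:face}.

\begin{lemma}\label{l:basis}
We have $R/I = S \oplus M$, where $M$ is an ideal with $M^2 = 0$ whose
basis consists of the $r_p$, the $w$-variables, and the monomials
$t_pX$ with $p \in V \cup E$ and $\supp X \subseteq \sigma_p$.  The
same holds if $K$ is replaced by a polynomial ring~$\kk[\theta]$.
\end{lemma}
\begin{proof}
Let $M$ be free on the stated basis.  Let $Y \neq 1$ kill the
$w$-variables, and let it send $r_p$ to $H_{pq}$ if $Y = x_q$ and to
zero if $\deg Y \geq 2$.  For an edge $e$ and a vertex~$i$, put
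\begin{align*}
  Y\cdot t_eX &=
  \begin{cases}
    t_eXY & \text{if } \supp XY \subseteq \sigma_e,\\
    w_0 & \text{if } XY = x_\flat,\\
    0 & \text{otherwise,}
  \end{cases}\\
  Y\cdot t_iX &=
  \begin{cases}
    t_iXY & \text{if } \supp XY \subseteq \sigma_i,\\
    t_eXY & \text{if } \supp XY \not\subseteq \sigma_i
      \text{ and } \supp XY \subseteq \sigma_e
      \text{ for an edge } e \text{ at } i,\\
    0 & \text{otherwise.}
  \end{cases}
\end{align*}
The edge in the second rule is unique, since
$\sigma_e \cap \sigma_{e'} = \{i\}$ for distinct edges at~$i$.
Supports only grow under multiplication, and $w_0$ is killed by every
$Y \neq 1$, so acting by $Y$ and then by $Y'$ is the same as acting
by~$YY'$.  The monomials in~\ref{b:face} act as zero.  Thus $M$ is an
$S$-module, and all generators of $I$ vanish in the ring $S \oplus M$
with $M^2 = 0$.  Conversely, each rule above follows from
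\ref{b:square}--\ref{b:read}, so $R/I \to S \oplus M$ is an
isomorphism.
\end{proof}

Suppose a functional $F$ on $R/I$ vanishes on~$S$.  Let $\ol S$ and
$\ol M$ be the quotients of $S$ and $M$ by the kernels of the pairing
$S \times M \to K$ given by $(f,g) \mapsto F(fg)$.

\begin{lemma}\label{l:split}
Let $F$ vanish on $S$ and on a power of~$\mm$.  Suppose that $L_S$ and
$L_M$ are lists of equally many monomials, that every monomial of
$\ol S$ or $\ol M$ is zero or a $\theta^\ZZ$-multiple of a member of
the corresponding list, and that $L_M$ is linearly independent
in~$\ol M$.  Then $J_F$ is $\theta^\ZZ$-binomial.
\end{lemma}
\begin{proof}
Since $M^2 = 0$ and $F(S) = 0$, an element $f + g$ of $S \oplus M$
lies in $J_F$ exactly when $F(fM) = 0$ and $F(Sg) = 0$.  Hence
$R/J_F = \ol S \oplus \ol M$.  The summands are dual, so they have the
same dimension.  As $L_M$ is a basis of $\ol M$, the spanning list
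$L_S$ is a basis of~$\ol S$.  Apply Lemma~\ref{l:binomial}.
\end{proof}

The only possible obstruction to decomposing $I$ is the socle
element~$w_0$.

\begin{prop}\label{p:rest}
The ideal $I + \ideal{w_0}$ has a $\theta^\ZZ$-binomial irreducible
decomposition.  The ring $R/I$ has dimension~$3$, and $\mm$ is its
only embedded prime.
\end{prop}
\begin{proof}
We use three kinds of components, all containing $I + \ideal{w_0}$.

First, for $p \in V \cup E$ let $C_p$ be the kernel of the surjection
$$
  R \to K[x_q : q \in \sigma_p][t]/\ideal{t^2}
$$
that fixes $x_q$ for $q \in \sigma_p$, sends $t_p$ to~$t$, also sends
$t_i$ and $t_j$ to $t$ if $p = ij$ is an edge, and kills all other
variables.  Let $C_\sharp$ be generated by all variables except
$x_\sharp$.  These ideals are unital and irreducible.

Second, for $p \in \Omega$ take the irreducible monomial ideal
generated by $r_p^2$ and all variables other than~$r_p$.

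Third, for each $w$-variable $w \neq w_0$ take the irreducible ideal
$J_F$, where $F$ is the coefficient of $w$ in the basis of
Lemma~\ref{l:basis}.  Let $L_M$ consist of $w$ and the $r_p$ for the
rows of $H$ in which $w$ occurs.  Let $L_S$ consist of $1$ and, for
each such row, one $x_q$ with $w$ occurring in~$H_{pq}$.  No column
contains $w$ twice, so any two choices of $x_q$ for a row are
$\theta^\ZZ$-multiples of each other in~$\ol S$, and the pairing
between the lists is diagonal and nonsingular.  All other monomials of
$\ol S$ and $\ol M$ vanish, so Lemma~\ref{l:split} applies.

Let an element of $S \oplus M$ lie in all of these components.  Its
part in $S$ restricts to zero on each facet, so that part is zero.
The $C_i$ for $i \in V$ show that no basis element $t_iX$ occurs in
it, and then the $C_e$ for $e \in E$ show that no $t_eX$ occurs.  The
other components exclude the $r_p$ and the $w$-variables other
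than~$w_0$.  So the element is a multiple of~$w_0$, proving the first
claim.

We have $(I + \ideal{w_0})/I = Kw_0 \cong R/\mm$.  The associated
primes of $I$ are therefore $\mm$ and the radicals of the~$C_p$.  The
latter are pairwise incomparable because the facets are, and the
largest facets have three elements.
\end{proof}

\begin{cor}\label{c:onecomponent}
Let $\Lambda$ be $\theta^\ZZ$ or $K^*$.  Then $I$ has a
$\Lambda$-binomial irreducible decomposition if and only if some
irreducible $\Lambda$-binomial ideal $J \supseteq I$ does not
contain~$w_0$.
\end{cor}
\begin{proof}
Since $w_0 \notin I$, every decomposition has such a component.
Conversely, given $J$ we have $I = J \cap (I + \ideal{w_0})$, and
Proposition~\ref{p:rest} applies.
\end{proof}

\section{Integer solutions from irreducible components}\label{s:sound}

In this section $J \supseteq I$ is an arbitrary irreducible binomial
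ideal with $w_0 \notin J$, and all computations take place in
$B = R/J$.  Since $J$ is primary and $\mm w_0 \subseteq J$, the ring
$B$ is Artinian and local, with socle~$Kw_0$.  Each $w$-variable lies
in the socle, so $H = hw_0$ for a matrix $h$ over~$K$.  Write $h_p$
for row $p$ of~$h$, and $X(h_p)$ for the value of $X$ at this point.

By Remark~\ref{r:matrix}, the rows of $h$ have the following supports
in the columns $E \cup \{\flat,\sharp\}$:
\begin{equation}\label{eq:supports}
\begin{gathered}
  h_\flat\colon \{\flat,\sharp\},\qquad h_\sharp\colon \{\sharp\},
  \qquad h_e\colon \{e\},\\
  h_i\colon \text{a set of at least two edges, all containing } i.
\end{gathered}
\end{equation}
These sets are nonempty and pairwise distinct, because two edges share
at most one vertex.

\begin{defn}
An element $g$ in the image of $M$ in $B$ is \emph{shallow} if
$x_qg \in Kw_0$ for all $q \in \Omega$.  Its \emph{profile} is the
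vector $\pi \in K^\Omega$ with $x_qg = \pi_qw_0$.
\end{defn}

As $M^2 = 0$, the profile of $g$ is zero exactly when $g \in Kw_0$.
The profile of $r_p$ is~$h_p$.  The next lemma is the only place in
this section where binomiality of $J$ is used.

\begin{lemma}\label{l:shallow}
Let $g$ and $g'$ be monomials in the image of~$M$.
\begin{enumerate}
\item If $g$ is shallow, then its profile is a multiple of a row
of~$h$.
\item If $g - g'$ is nonzero and shallow, then $g$ and $g'$ are
shallow.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:supports}, the $r_p$ and $w_0$ are nonzero and pairwise
nonproportional.  They are thus linearly independent by
Lemma~\ref{l:binomial}.  A dependence among the rows of $h$ would put
a nontrivial combination of the $r_p$ in $Kw_0$, so the square matrix
$h$ is invertible.  Every shallow element therefore has the same
profile as some combination of the~$r_p$.  In other words, the shallow
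elements form the span of $w_0$ and the~$r_p$.

By Lemma~\ref{l:binomial}, a nonzero monomial in this span is
proportional to $w_0$ or to some~$r_p$, which gives~(1).  If $g$ and
$g'$ are nonzero and nonproportional, the same lemma shows that each
is proportional to $w_0$ or to some $r_p$ when $g - g'$ lies in the
span.  Otherwise both are multiples of $g - g'$.  This gives~(2).
\end{proof}

\begin{lemma}\label{l:edge}
For each edge $e$ there are an integer $n_e \geq 1$ and a scalar
$c_e \neq 0$ such that
$$
  t_eX = c_eX(h_e)\,w_0 \ \text{ if } \deg X = n_e + 1,
  \qquad t_eX = 0 \ \text{ if } \deg X > n_e + 1.
$$
\end{lemma}
\begin{proof}
We have $t_ex_\flat = w_0$ and $t_ex_\sharp = 0$.  No multiple of a
row of $h$ has entries $1$ and $0$ in columns $\flat$ and~$\sharp$, so
$t_e$ is not shallow.  Hence the largest degree $n_e + 1$ of a
monomial $X$ with $t_eX \neq 0$ is at least~$2$.

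If $\deg Y = n_e$, then $t_eY$ is shallow.  Its profile is supported
in $\sigma_e$ by \ref{b:square} and~\ref{b:edge}, since $Y \neq 1$.
By \eqref{eq:supports} and Lemma~\ref{l:shallow}, the profile is a
multiple of~$h_e$.  As $h_{ee} = 1$, this says that
$t_eYx_q = h_{eq}\,t_eYx_e$ for all~$q$.  Replacing the factors of $X$
by $x_e$ one at a time gives $t_eX = X(h_e)\,t_ex_e^{n_e+1}$ when
$\deg X = n_e + 1$.  Thus $t_ex_e^{n_e+1}$ is a nonzero socle element
$c_ew_0$.
\end{proof}

Each vertex ties together the data of the edges that meet there.

\begin{lemma}\label{l:vertex}
Let $i$ be a vertex with $h_{ei} \neq 0$ for all edges $e$ at~$i$, and
let $n$ be the largest $n_e$ among these edges.  There is a scalar
$\gamma_i \neq 0$ such that for every edge $e$ at~$i$,
$$
  \gamma_ih_{ie} =
  \begin{cases}
    c_eh_{ei}^n & \text{if } n_e = n,\\
    0 & \text{if } n_e < n.
  \end{cases}
$$
\end{lemma}
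\begin{proof}
We first claim that $t_ix_\flat \in Kw_0$.  If not, some monomial
multiple of $t_ix_\flat$ is shallow with nonzero profile, because $B$
is Artinian.  For $q \notin \sigma_i$, the product $t_ix_\flat x_q$ is
zero or equals $t_ex_qx_\flat = w_0x_q = 0$ for an edge~$e$.  So the
profile is supported in $\{i,\flat\}$, contradicting
\eqref{eq:supports} and Lemma~\ref{l:shallow}.  In particular
$t_ix_ix_\flat = 0$.

Fix an edge $e = ij$ with $n_e = n$, and set
$f_d = (t_i - t_e)x_i^d$ for $d \geq 1$.  Then $f_dx_i = f_{d+1}$, and
$$
  f_dx_q = t_{e'}x_i^dx_q
  \quad\text{for each edge } e' \neq e \text{ at } i
  \text{ and } q \in \sigma_{e'} \minus \{i\}.
$$
All other $x_q$ kill~$f_d$.  There is at least one such edge $e'$, and
for each of them $f_{n_{e'}}x_{e'} \neq 0$ by Lemma~\ref{l:edge}.  So
there is a largest $d \geq 1$ with $f_d \notin Kw_0$, and
$d \geq n_{e'}$ for all these~$e'$.  The formulas above now show that
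$f_d$ is shallow.  By Lemma~\ref{l:shallow}, both $t_ix_i^d$ and
$t_ex_i^d$ are shallow.  Their profiles $\pi$ and $\pi'$ are distinct,
since $f_d \notin Kw_0$.  As $t_ex_i^{n+1} \neq 0$, shallowness of
$t_ex_i^d$ forces $d \geq n$.

The profile $\pi$ is a multiple of a row of~$h$.  It vanishes at
$\flat$, at~$\sharp$, and at the edges not containing~$i$.  At any
edge $e''$ containing~$i$ it is given by
\begin{equation}\label{eq:profile}
  \pi_{e''}w_0 = t_{e''}x_i^dx_{e''}.
\end{equation}
If $d > n$, then $\pi$ vanishes on $E \cup \{\flat,\sharp\}$, so
$\pi = 0$ by \eqref{eq:supports}, and also $\pi' = 0$.  This is
impossible, so $d = n$.  Now $\pi_e = \pi'_e = c_eh_{ei}^n \neq 0$,
and therefore $\pi$ is a nonzero multiple of $h_e$, $h_i$, or~$h_j$.
It is not a multiple of~$h_e$, because $\pi'$ is one and
$\pi \neq \pi'$.  It is not a multiple of~$h_j$, which is nonzero at
an edge not containing~$i$.  Hence $\pi = \gamma_ih_i$ with
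$\gamma_i \neq 0$, and \eqref{eq:profile} together with
Lemma~\ref{l:edge} gives the formula.
\end{proof}

\begin{thm}\label{t:sound}
If an irreducible binomial ideal $J \supseteq I$ does not
contain~$w_0$, then the product system has a solution with all entries
less than $\dim_K R/J$.
\end{thm}
\begin{proof}
For each term $\tau$ define $\omega(\tau) \in K$ by
$[\tau] = \omega(\tau)w_0$ in~$B$.  Fix a bowtie with center~$o$.
Lemma~\ref{l:vertex} applies at~$o$, since $h_{eo} = 1$ for all edges
$e$ at~$o$.  Let $n$ be the largest $n_e$ among these edges.

Let $oab$ be either triangle of the bowtie, and let
$\lambda = h_{ab,b}$ and $\mu = h_{o,ob}$ be the values of $\omega$ on
its input and output.  Assume $\lambda \neq 0$.  Then
Lemma~\ref{l:vertex} applies at all three vertices.
\begin{itemize}
\item At $o$, the entry $h_{o,oa} = 1$ gives $n_{oa} = n$ and
$\gamma_o = c_{oa}$.
\item At $a$, the entries $h_{a,oa} = h_{a,ab} = 1$ give $n_{ab} = n$
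and $c_{ab} = c_{oa}$.
\item At $b$, the entries $h_{b,ab} = h_{b,ob} = 1$ give $n_{ob} = n$
and $c_{ob} = c_{ab}\lambda^n$.
\item At $o$ again, $n_{ob} = n$ gives $\gamma_o\mu = c_{ob}$.
\end{itemize}
Together these yield $\mu = \lambda^n$, with the same $n$ for both
triangles.

Let the bowtie belong to $\tau\cdot\tau' = \tau''$.  Its first
triangle has $\lambda = \theta$, so $\omega(\tau) = \theta^n$.  Every
unknown $u_\alpha$ is a first factor, so
$\omega(u_\alpha) = \theta^{\nu_\alpha}$ for a positive
integer~$\nu_\alpha$.  Consequently $\omega(\rho) = \theta^{\rho(\nu)}$
for every term~$\rho$.  In particular the second triangle also has
$\lambda \neq 0$, and it gives
$\theta^{\tau''(\nu)} = \theta^{n\tau'(\nu)}$.  Since $\theta$ has
infinite order, $n = \tau(\nu)$ and
$\tau''(\nu) = \tau(\nu)\tau'(\nu)$.  Thus $\nu$ is a solution.

Each $\nu_\alpha$ equals $n_e$ for some edge~$e$.  The elements
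$t_ex_e^d$ for $0 \leq d \leq n_e + 1$ are nonzero, and so linearly
independent because $x_e$ is nilpotent.  This proves the bound.
\end{proof}

\section{Irreducible components from integer solutions}\label{s:complete}

The formulas of Section~\ref{s:sound} indicate how to build a
component from a solution.  What has to be checked is that the
resulting irreducible ideal is binomial.

\begin{thm}\label{t:complete}
If the product system has a solution, then some irreducible
$\theta^\ZZ$-binomial ideal $J \supseteq I$ does not contain~$w_0$.
\end{thm}
\begin{proof}
Fix a solution $\nu$ and set $\nu_0 = 0$.  For each vertex or edge $p$
in the bowtie of $\tau\cdot\tau' = \tau''$, put
$n_p = \tau(\nu) \geq 1$.  Unless $p$ and $q$ are both vertices, let
$h_{pq}$ be the value of $H_{pq}$ at $w_\alpha = \theta^{\nu_\alpha}$.
In a triangle $oab$, the scalars $\lambda = h_{ab,b}$ and
$\mu = h_{o,ob}$ satisfy $\mu = \lambda^{n_o}$.  Put
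$c_{oa} = c_{ab} = \gamma_o = \gamma_a = 1$ and
$c_{ob} = \gamma_b = \mu$.  Then
\begin{equation}\label{eq:match}
  c_eh_{ei}^{n_i} = \gamma_ih_{ie}
  \quad\text{for every vertex } i \text{ and edge } e \text{ at } i.
\end{equation}
For each vertex $i$ choose $\delta_i \in \theta^\ZZ$ such that
$\eta_i = \delta_i - \sum_{e \ni i} c_eh_{ei}^{n_i+1}$ is nonzero.
Define a functional $F$ on $R/I$ by
\begin{align*}
  F(t_eX) &= c_eX(h_e) \quad (\deg X = n_e+1), &
  F(w_\alpha) &= \theta^{\nu_\alpha},\\
  F(t_ix_i^{n_i+1}) &= \delta_i, &
  F(w_{ij}) &= \gamma_i^{-1}F(t_ix_i^{n_i}x_j),
\end{align*}
with $F = 0$ on $S$ and on all other basis elements of~$M$.  The value
of $F$ on every monomial lies in $\theta^\ZZ \cup \{0\}$.  The ideal
$J_F$ is irreducible and contains~$I$, and $w_0 \notin J_F$ since
$F(w_0) = 1$.  It remains to verify the hypotheses of
Lemma~\ref{l:split} for the following lists of equal length, in which
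$p$ runs over $V \cup E$:
\begin{align*}
  L_M &\colon\quad w_0,\ r_\flat,\ r_\sharp,\
    t_px_p^d \ \ (0 \leq d \leq n_p),\\
  L_S &\colon\quad 1,\ x_\flat,\ x_\sharp,\
    x_p^d \ \ (1 \leq d \leq n_p+1).
\end{align*}

\emph{Monomials of $\ol M$.}  The basis elements $t_iX$ with
$x_\flat \mid X$ vanish in~$\ol M$, and so do the $t_pX$ with
$\deg X > n_p+1$.  The $w$-variables and the $t_pX$ with
$\deg X = n_p+1$ equal their $F$-values times~$w_0$.  For a basis
element $t_eX$ we have
\begin{equation}\label{eq:edgeclass}
  t_eX = X(h_e)\,t_ex_e^{\deg X} \quad\text{in } \ol M.
\end{equation}
Finally $r_e = c_e^{-1}t_ex_e^{n_e}$ and
$r_i = \gamma_i^{-1}t_ix_i^{n_i}$ in~$\ol M$.  Indeed, both sides pair
to zero with $1$ and with all monomials of degree at least~$2$.  They
pair equally with each $x_q$ by the definition of~$F$ and
by~\eqref{eq:match}.

\emph{Monomials of $\ol S$.}  Those of degree at most $1$ are listed.
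Let $X \in S$ be a nonzero monomial of degree at least~$2$, so that
$X$ kills the $r_p$ and the $w$-variables.  If $x_\flat$ or $x_\sharp$
divides~$X$, then $F(XM) = 0$.  A power $x_p^d$ with $p \in V \cup E$
is listed if $d \leq n_p+1$ and is zero in $\ol S$ otherwise.  In the
remaining case, $\supp X$ lies in $\sigma_e$ for a unique edge
$e = ij$ and is not a single vertex.  Then $X$ sends $t_e$, $t_i$,
and~$t_j$ to $t_eX$ and kills all other~$t_p$.  The analogous
statement holds for $x_e^{\deg X}$, so $X = X(h_e)\,x_e^{\deg X}$ in
$\ol S$ by~\eqref{eq:edgeclass}.

\emph{Independence of $L_M$.}  Identify $g \in \ol M$ with the
functional $f \mapsto F(fg)$ on~$S$.  For $k \geq 1$, let $\ev_e^k$
and $\ev_i^k$ evaluate the degree~$k$ part of $f$ at $h_e$ and at the
$i$th unit vector, respectively.  Let $\kappa_1$, $\kappa_\flat$, and
$\kappa_\sharp$ be the coefficients of $1$, $x_\flat$, and~$x_\sharp$.
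All of these functionals are linearly independent, as one sees by
applying them to $1, x_\flat, x_\sharp$, then to the~$x_e^k$, and then
to the~$x_i^k$.  We have $w_0 = \kappa_1$,
$r_\flat = \kappa_\flat + \kappa_\sharp$, and
$r_\sharp = \kappa_\sharp$.  Modulo $\kappa_\flat$, and with
$k = n_p + 1 - d$ for the relevant~$p$,
$$
  t_ex_e^d = c_e\ev_e^k
  \qquad\text{and}\qquad
  t_ix_i^d = \eta_i\ev_i^k + \sum_{e \ni i} c_eh_{ei}^d\ev_e^k.
$$
This system is triangular, and all $c_e$ and $\eta_i$ are nonzero.
\end{proof}

\begin{example}
The single equation $u_1 \cdot 1 = s$ is a product system with one
bowtie.  Over $\mathbb{Q}$ with $\theta = 2$, its bowtie ideal is
generated in degree at most~$3$, and $s$ affects only one coefficient.
The ideal has a binomial irreducible decomposition for every
$s \geq 1$, but by Theorem~\ref{t:sound} each such decomposition has a
component of colength greater than~$s$.
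\end{example}

\section{Undecidability of binomial irreducible decomposition}\label{s:undecidable}

Some fields, such as $\ol{\mathbb{F}}_p$, have no element of infinite
order.  Making $\theta$ a variable removes this difficulty and also
makes the bowtie ideal unital.

\begin{thm}\label{t:main}
Let $D$ be a recursively enumerable set of positive integers.  There
is a finite set $G$ of monomials and differences of monomials in
variables $\theta,z_1,\dots,z_\ell$ such that, for every field $\kk$
and every $s \geq 1$, the following conditions on
$$
  I_s = \ideal{G,\ z_1z_2 - \theta^sz_3}
  \subset \kk[\theta,z_1,\dots,z_\ell]
$$
are equivalent.
\begin{enumerate}
\item $s \in D$.
\item $I_s$ has a unital irreducible decomposition.
\item $I_s$ has a binomial irreducible decomposition.
\end{enumerate}
Each $I_s$ has dimension~$4$ and exactly one embedded prime.  In
characteristic~$0$, conditions \textup{(1)} and \textup{(3)} remain
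equivalent after substituting $\theta = 2$; the resulting ideals of
$\kk[z_1,\dots,z_\ell]$ have dimension~$3$ and exactly one embedded
prime.
\end{thm}
\begin{proof}
Take the product system of Lemma~\ref{l:system} together with
$u_1 \cdot 1 = s$.  The only generator of its bowtie ideal that
depends on $s$ is $r_ox_{ob'} - \theta^sw_0$, in the bowtie of the
added equation.  Rename the variables of $R$ as $z_1,\dots,z_\ell$ so
that this generator is $z_1z_2 - \theta^sz_3$, and let $G$ consist of
the other generators.

Put $K = \kk(\theta)$.  By Lemma~\ref{l:basis}, the quotient by $I_s$
is a free $\kk[\theta]$-module.  So $I_s$ is the contraction of the
bowtie ideal over~$K$, and the associated primes of the two ideals
correspond.  The dimension and the embedded prime thus come from
Proposition~\ref{p:rest}.

If $s \in D$, then Theorem~\ref{t:complete} and
Corollary~\ref{c:onecomponent} give a $\theta^\ZZ$-binomial
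irreducible decomposition over~$K$, and Lemma~\ref{l:transfer}
gives~(2).  Clearly (2) implies~(3).  If (3) holds, then the bowtie
ideal over $K$ has a binomial irreducible decomposition by
Lemma~\ref{l:transfer}, so $s \in D$ by
Corollary~\ref{c:onecomponent} and Theorem~\ref{t:sound}.  For the
last sentence, apply Sections~\ref{s:bowtie}--\ref{s:complete} with
$K = \kk$ and $\theta = 2$.
\end{proof}

\begin{cor}\label{c:undecidable}
Over any field, no algorithm decides whether a given unital ideal has
a binomial irreducible decomposition.  Over the algebraic closure of a
prime field, the binomial ideals that have one form a complete
recursively enumerable set.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:main} to a complete recursively enumerable
set~$D$.  Over the algebraic closure of a prime field, intersections,
ideal quotients, and primary decompositions are computable
\cite{Sei74}, so irreducibility can be tested using
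Lemma~\ref{l:irreducible}.  Enumerating finite lists of binomial
ideals therefore finds a decomposition whenever there is one.
\end{proof}

\begin{cor}\label{c:degree}
If $D$ in Theorem~\ref{t:main} is not recursive, then there is no
computable function $\beta$ such that $I_s$ has, for each $s \in D$, a
binomial irreducible decomposition with components generated in degree
at most~$\beta(s)$.
\end{cor}
\begin{proof}
After extension to $\kk(\theta)$, some component would be
$\mm$-primary and omit~$w_0$.  By B\'ezout's theorem its colength
would be at most $\beta(s)^\ell$.  Theorem~\ref{t:sound} would then
reduce membership in $D$ to a finite search.
\end{proof}

\begin{remark}
One can try to reach a binomial irreducible decomposition by
discarding components from the binoccular decomposition, as in
\cite[Problem~6.6]{KMO16}.  Corollary~\ref{c:undecidable} limits every
strategy of this kind: over the algebraic closure of a prime field, no
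finite list of candidate components computed from the ideal can always
contain a decomposition when one exists.
\end{remark}

\section{Binomial ideals without embedded primes}\label{s:decidable}

The embedded prime in Theorem~\ref{t:main} is what allows components
of unbounded size.  Without it the candidates fall into finitely many
families.  The determinant used below to test irreducibility is the
classical one for Frobenius algebras; Steinberg studies it for twisted
algebras of nilpotent semigroups in \cite[Section~5]{Ste22}.

\begin{thm}\label{t:decidable}
Let $\kk$ be the algebraic closure of a prime field.  There is an
algorithm that decides whether a binomial ideal over $\kk$ without
embedded primes has a binomial irreducible decomposition.
\end{thm}
\begin{proof}
The primary components of such an ideal $I$ are unique and computable,
and they are binomial by \cite[Theorem~7.1]{ES96}.  Localizing an
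irreducible decomposition of $I$ at a minimal prime gives one of the
corresponding primary component.  So we may assume that $I$ is primary
to a prime~$\pp$.

Choose a maximal set $y$ of variables algebraically independent
modulo~$\pp$, and call the other variables~$x$.  Put $K = \kk(y)$, and
let $\Lambda \cong \kk^* \times \ZZ^{|y|}$ be generated by $\kk^*$
and~$y$.  The algebra $A = K[x]/IK[x]$ is local and
finite-dimensional, with a computable basis $b_1,\dots,b_N$ as in
Lemma~\ref{l:binomial}.  By Lemma~\ref{l:transfer}, we must decide
whether zero is an intersection of irreducible $\Lambda$-binomial
ideals of~$A$.  At most $N$ are needed, so we look for exactly $N$,
allowing repetitions.

A \emph{shape} selects a nonempty set of the $b_i$ as representatives,
and assigns to every other $b_i$ an element $\phi(b_i)$ that is zero
or a representative.  Given coefficients $\lambda_i \in \Lambda$, let
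$U$ be the span of the elements $b_i - \lambda_i\phi(b_i)$.  By
Lemma~\ref{l:binomial}, the proper $\Lambda$-binomial ideals of $A$
are exactly those subspaces $U$ that are ideals.  There are finitely
many shapes.  Fix $N$ of them, with subspaces $U_1,\dots,U_N$, and
collect all their coefficients in one vector~$\lambda$.

A variable times $b_i$ is zero or a $\Lambda$-multiple of a basis
element.  Hence the condition that a variable maps a given spanning
element of $U_k$ into $U_k$ is always true, always false, or an
equation
\begin{equation}\label{eq:torus}
  \lambda^v = \gamma
  \qquad (v \text{ an integer vector},\ \gamma \in \Lambda).
\end{equation}
Discard the shapes if a false condition occurs.  When $U_k$ is an
ideal, it is irreducible exactly when $A/U_k$ is Gorenstein.  This
means that $\det(\xi(bb')) \neq 0$ for some linear form $\xi$
on~$A/U_k$, where $b,b'$ run over the representatives.  The $U_k$
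intersect in zero exactly when some maximal minor of
$A \to \bigoplus_k A/U_k$ is nonzero.  These determinants are
computable polynomials in $\lambda$ and the coordinates of the
forms~$\xi$.  Since $K$ is infinite, those coordinates may be treated
as indeterminates.

It remains to decide whether a given polynomial, namely the product of
the $N$ determinants and one minor, is nonzero at some solution
in~$\Lambda$ of the equations~\eqref{eq:torus}.  By Smith normal form,
after an invertible monomial change of coordinates these equations are
either visibly inconsistent or say $\lambda_i^{m_i} = \gamma_i$ with
$m_i > 0$ for some of the coordinates, leaving the others free.  Each
such equation has finitely many solutions in~$\Lambda$, and they are
computable.  As $\Lambda$ is infinite, it suffices to substitute these
solutions and check whether a nonzero Laurent polynomial in the free
coordinates and the $\xi$ remains.
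\end{proof}

Theorem~\ref{t:decidable} covers all ideals of dimension~$0$.  Our
results do not determine the least dimension in which undecidability
occurs.

\begin{question}
Is the existence of a binomial irreducible decomposition decidable for
binomial ideals over $\ol{\mathbb{Q}}$ of dimension $1$ or~$2$?
\end{question}

\section{Nonexistence of short irreducible decomposition}\label{s:short}

One might hope to rescue the question of Eisenbud and Sturmfels by
allowing trinomials, or some other fixed number of terms.  The next
result rules this out, and its case $d = 1$ recovers
\cite[Theorem~6.4]{KMO16}.  Sums like the polynomial $f$ in the proof
also occur in the annihilators of binomial dual generators computed in
\cite[Section~4]{ADF25}.

\begin{thm}\label{t:short}
Fix a field $K$ and $d \geq 1$.  Every irreducible decomposition of
$$
  I = \ideal{x^{d+1}y^d - x^dy^{d+1},\ x^{d+2},\ y^{d+2}}
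  \subset R = K[x,y]
$$
has a component that cannot be generated by polynomials with fewer
than $d+2$ terms.
\end{thm}
\begin{proof}
The ideal $I$ contains $\mm^{2d+2}$ and all monomials of degree $2d+1$
except $x^{d+1}y^d$ and $x^dy^{d+1}$.  These two give the same nonzero
socle element~$w$.  Some component $J$ omits~$w$.  Choose a functional
$F$ on $R/J$ with $F(w) = 1$.  Then $J = J_F$, because $w$ spans the
socle of~$R/J$.

Write $R_j$ for the forms of degree~$j$.  Pairing
$g = \sum_i g_ix^iy^{j-i}$ with the monomials in $R_{2d+1-j}$ under
$F$ gives the values $g_{d-k} + g_{d+1-k}$ for $0 \leq k \leq 2d+1-j$,
where $g_i = 0$ unless $0 \leq i \leq j$.  For $j \leq d$ these all
vanish only if $g = 0$.  For $j = d+1$ they all vanish exactly when
$g$ is a multiple of
$$
  f = \sum_{i=0}^{d+1} (-1)^ix^iy^{d+1-i}.
$$
Applying this to forms of lowest degree shows that
$J \subseteq \mm^{d+1}$, and that the degree $d+1$ part of every
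element of $J$ is a multiple of~$f$.

The functionals $F(g\,\cdot\,)$ for $g \in \mm^{d+2}$ vanish
on~$\mm^d$.  They fill the dual of $R/\mm^d$: otherwise they would all
kill a nonzero polynomial of degree less than~$d$, whose lowest form,
of degree $j$ say, would pair to zero with $R_{2d+1-j}$.  The
functional $F(f\,\cdot\,)$ also vanishes on~$\mm^d$, so
$f - g \in J$ for some $g \in \mm^{d+2}$.  Hence
$J \not\subseteq \mm^{d+2}$.  Every generating set of $J$ therefore
has a member whose degree $d+1$ part is a nonzero multiple of~$f$, and
that member has at least $d+2$ terms.
\end{proof}

\end{document}
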